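\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\widehat{M}}
\newcommand{\tm}{\widetilde{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lr}{\langle\,\cdot\,,\cdot\,\rangle}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

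\title[The Weyl tensor of compact dilational ECS manifolds]
{The Weyl tensor of compact ECS manifolds\\ of dilational type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50}

\begin{abstract}
An ECS manifold is a pseudo-Riemannian manifold which has nonzero parallel
Weyl tensor and is not locally symmetric. Derdzinski and Terek showed that a
compact quotient of one of Roter's $n$-dimensional ECS models cannot be
dilational if its Weyl tensor is generic. This amounts to the bound
$r\le n-4$ for the rank $r$ of the Weyl tensor of a dilational quotient. We
find the exact range: the values that occur are $1\le r\le n-4$ for odd $n$
and $1\le r\le n-5$ for even $n$. We also list all algebraic types with
$r=n-4$, and prove that compact rank-one ECS manifolds of index two are never
dilational. The bounds remain valid for compact rank-one ECS manifolds that
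are not assumed to be quotients of models, with the possible exception of one
algebraic type in neutral signature.
\end{abstract}

\maketitle

\section*{Introduction}

A pseudo-Riemannian manifold of dimension $n\ge4$ is an \emph{ECS manifold}
if its Weyl tensor $W$ is parallel and nonzero, while its metric is not
locally symmetric. Olszak \cite{olszak} found on each such manifold a
canonical null parallel distribution. Its dimension, $1$ or $2$, is called
the \emph{rank} of the manifold.

The basic examples are Roter's \emph{model manifolds} \cite{roter}, recalled
in Section~\ref{mm}. A model is built from a function $f$ of one variable and
a nonzero traceless self-adjoint endomorphism $A$ of a pseudo-Euclidean space
$V$ of dimension $n-2$. The endomorphism represents the Weyl tensor, and
$\rank A$ is the rank of $W$ acting on bivectors. The model has rank one if
$\rank A\ge2$, and rank two if $\rank A=1$; see \cite{dt-cor}. Every rank-one
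ECS metric has this form locally, with $f$ allowed to be constant
\cite[Theorem~4.1]{dr09}, so that $A$ is defined for it as well.

Rank-one ECS manifolds, and isometric quotients of models, carry a natural
null parallel line field, on which the Levi-Civita connection is flat. One
calls the manifold \emph{translational} if the holonomy group $K$ of this
line bundle is finite, and \emph{dilational} if it is infinite. In the
dilational case $A$ is nilpotent. Finally, $A$ is \emph{generic} if only
finitely many linear isometries commute with it. For nilpotent $A$ this means
that there is a single Jordan block, that is, $\rank A=n-3$.

Derdzinski and Terek \cite[Theorem~C]{dt-dil} proved that a generic compact
quotient of a model is translational or locally homogeneous. In
\cite[Theorem~E]{dt-met} they removed both the second alternative and the
reference to models. Thus,
\begin{equation}\label{old}
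\rank A\le n-4\ \text{ in the compact dilational case.}
\end{equation}
Their compact dilational examples \cite{dt-hom} have $n$ odd and
$\rank A=1$, and so are of rank two; see also \cite{terek,dt-ric}. Our main
result closes the gap between these examples and (\ref{old}).

\begin{maintheorem}\label{range}
Let $n\ge4$ and $r\ge1$. An $n$-dimensional model with $\rank A=r$ which has
a compact dilational quotient exists if and only if
\begin{equation}\label{new}
r\le n-4\ \text{ for odd }n,\qquad r\le n-5\ \text{ for even }n.
\end{equation}
For all such $n$ and $r$ there are examples which are torus bundles over the
circle, both locally homogeneous and not locally homogeneous.
\end{maintheorem}

Let us say that a nilpotent self-adjoint endomorphism $A\ne0$ \emph{occurs}
if some model built from $A$ has a compact dilational quotient. The next
theorem yields the upper bounds in (\ref{new}) and describes the case
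$r=n-4$.

\begin{maintheorem}\label{twobl}
A nilpotent self-adjoint endomorphism $A\ne0$ with $\dim\Ker A\le2$ occurs if
and only if it has two Jordan blocks and their sizes differ by one.
\end{maintheorem}

Each Jordan block of $A$ carries a sign (Section~\ref{sn}). We call $A$
\emph{anisotropic} if any two blocks of equal size have equal signs, and
\emph{split} if it has exactly two blocks, of equal size and opposite signs.
Generic nilpotent endomorphisms are anisotropic. In the anisotropic case one
need not assume that the manifold is covered by a model.

\begin{maintheorem}\label{aniso}
A compact dilational rank-one ECS manifold with anisotropic $A$ is a quotient
of a model. Its group $K$ is infinite cyclic, and it is finitely covered by a
bundle over the circle with a nilmanifold as the fibre.
\end{maintheorem}

\begin{maincorollary}\label{nomod}
Let a compact dilational rank-one ECS manifold have $A$ which is not split,
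as is the case whenever the metric signature is not neutral. Then $r=\rank A$
satisfies {\rm(\ref{new})}. If $r=n-4$, the Jordan blocks of $A$ have the
sizes $(n-1)/2$ and $(n-3)/2$.
\end{maincorollary}

Genericity can also be replaced by a condition on the signature alone. By the
\emph{index} of a metric we mean the smaller of its positive and negative
indices.

\begin{maintheorem}\label{index}
Every compact rank-one ECS manifold of index two is translational. Compact
dilational quotients of models of index two exist precisely in dimensions
$5$ and $6$, and they all have $\rank A=1$.
\end{maintheorem}

The first assertion is known, and easy, for index one \cite{terek}. It fails
for index three, by Theorem~\ref{twobl} for blocks of sizes $3$ and $2$.

Two questions are not settled here. We do not know whether a split $A$ can
arise on a compact dilational manifold that is \emph{not} a quotient of a
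model. Nor do we list all the endomorphisms with three or more blocks that
occur, although Remark~\ref{stabl} and Theorem~\ref{hooks} treat two infinite
families.

Sections~\ref{pr}--\ref{mm} contain background material, and
Theorem~\ref{aniso} is proved in Sections~\ref{uc} and~\ref{fg}. The argument
of Section~\ref{uc} is in the spirit of \cite{fried} and
\cite[Theorem~B]{dt-met}, and Section~\ref{fg} adapts the use of unipotent
hulls in affine crystallography \cite{fg}. Without genericity the fibres are
not a priori tori, and the Lagrangian subspace used in \cite{dt-dil} is not
available. In Section~\ref{gc} we work instead with a Galois conjugation which
reverses a grading of a nilpotent Lie algebra, a device familiar from Anosov
automorphisms of nilmanifolds, cf.\ \cite{lauret}. Section~\ref{tb} applies
it to two Jordan blocks. The examples of Section~\ref{cq} follow the scheme
of \cite{dr10,dt-hom}, with new choices of the data. The last two sections
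complete the proofs.

\section{Preliminaries}\label{pr}

Manifolds are smooth and connected. A \emph{quotient} is always taken by a
group acting freely and properly discontinuously. A \emph{unipotent group} is
a connected Lie group of real unipotent matrices, and $g_s$ denotes the
semisimple part of an invertible matrix $g$. We will use four standard facts.

\begin{enumerate}
\item[(F1)] A discrete subgroup of an amenable Lie group with finitely many
components is virtually polycyclic \cite{milnor}.
\item[(F2)] A discrete subgroup $\Delta$ of a unipotent group is a cocompact
lattice in its Zariski closure $N$, and has the Hirsch length $\dim N$. The
set $\log\Delta$ generates a lattice in the Lie algebra of $N$, and its
$\Q$-span is a rational form of this Lie algebra \cite[Chapter~II]{rag}.
\item[(F3)] If a nilpotent group of affine transformations of $\R^k$ has a
compact quotient, its linear parts are unipotent \cite[Theorem~A]{fgh}.
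\item[(F4)] If $g$ normalizes a unipotent group $N$ and $g'\in Ng$, then
$g'_s$ is conjugate to $g_s$ by an element of $N$.
\end{enumerate}
For (F4), note that $g'_s\in Ng_s$, as the Jordan decomposition passes to
quotients by $N$. Induction along the lower central series of $N$ shows that
each element of $Ng_s$ is $N$-conjugate to some $\nu g_s$ with $\nu\in N$
commuting with $g_s$. Such an element is semisimple only if $\nu=1$.

\begin{lemma}\label{surje}
Let a contractible manifold $\hm$ have a compact quotient $M=\hm/\Gamma$. If
$\Gamma$ also acts on a contractible manifold $S$, then every equivariant
continuous mapping $S\to\hm$ is surjective.
\end{lemma}

\begin{proof}
The bundle $(\hm\times S)/\Gamma\to M$ has contractible fibres. It thus has a
section, which gives an equivariant mapping $\hm\to S$. The composite
$\hm\to S\to\hm$ descends to a self-mapping of the closed aspherical manifold
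$M$ which is homotopic to the identity, and hence surjective.
\end{proof}

\section{Self-adjoint nilpotent endomorphisms}\label{sn}

A \emph{grading} of a pseudo-Euclidean space $V$ is a decomposition
$V=\bigoplus_{h\in\Q}V^h$ with $V^h\perp V^{h'}$ unless $h+h'=0$. Vectors in
$V^h$ are said to have the \emph{weight} $h$. For $q>0$, the operator
$\delta_q$ equal to $q^h$ on each $V^h$ is an isometry.

A \emph{block} $J_a$ of size $a$ and sign $\varepsilon=\pm1$ is a space with
a basis $e_1,\dots,e_a$ such that
\[
\langle e_i,e_j\rangle=\varepsilon\,\delta_{i+j,\,a+1},\qquad
Ae_j=e_{j-1}\ \ (e_0=0),\qquad e_j\text{ has the weight }a+1-2j.
\]
We set $\chi_a=x^{a-1}+x^{a-3}+\dots+x^{1-a}$ and $\chi_0=0$.

Let $A\ne0$ be a nilpotent self-adjoint endomorphism of $V$, and let
$m=\dim V$. Then $V$ is an orthogonal sum of blocks, with uniquely determined
sizes and signs \cite[Chapter~6]{glr}. We fix such a decomposition, and hence
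a grading, so that $\delta_qA\delta_q^{-1}=q^2A$.

The group $Z$ of linear isometries commuting with $A$ preserves each subspace
$\bigoplus_{k\ge h}V^k$, since the latter is the sum of all
$A^i(V)\cap\Ker A^j$ with $i-j+1\ge h$. Thus $Z=Z_0\ltimes U$, where $Z_0$
preserves the grading and $U$ is unipotent. The Lie algebra of $U$ is
$\fu=\bigoplus_{w\ge1}\fu_w$, where $\fu_w$ consists of the skew-adjoint
operators which commute with $A$ and raise weights by $w$. Also,
$Z_0=\prod_a\mathrm{O}(k_a^+,k_a^-)$, with $k_a^\pm$ denoting the number of
blocks of size $a$ and sign $\pm$. Hence
\begin{equation}\label{zzo}
Z_0\text{ is compact if $A$ is anisotropic, and }Z_0=\mathrm{O}(1,1)
\text{ if $A$ is split.}
\end{equation}
In both cases all elements of the identity component $Z_0^\circ$ are
semisimple. We write
$v\wedge v'=\langle v,\cdot\,\rangle v'-\langle v',\cdot\,\rangle v$.

\begin{lemma}\label{centr}
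Let $A$ have two blocks, of sizes $a\ge b$.
\begin{enumerate}
\item[(a)] $V^{\C}=V'\oplus V''$ for $A$-cyclic graded subspaces of
dimensions $a$ and $b$, on which each element of $Z_0^\circ$ acts by scalars
$\lambda$ and $\lambda^{-1}$. Here $\lambda=1$ if $a>b$. If $a=b$, then
$|\lambda|=1$ for equal signs, and $\lambda>0$ in the split case. The group
$Z_0^\circ$ acts trivially on $\fu$.
\item[(b)] $\dim\fu_w=1$ if $m-w$ is even and $\max(1,a-b)\le w\le m-2$.
Otherwise $\fu_w=0$.
\item[(c)] Let $0\ne\theta\in\fu_w$ and $\ell=(m-w)/2$. Then $A^i\theta$
spans $\fu_{w+2i}$, the image of $\theta$ is the $2\ell$-dimensional space
$\Ker A^\ell$, and $\theta^2$ equals $A^w$ times a nonzero scalar. Finally,
$A^{\ell-1}\theta$ is a nonzero multiple of $e'\wedge e''$, where $e'$ and
$e''$ span the kernels of $A$ in $V'$ and $V''$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a>b$, let $V',V''$ be the complexified blocks. If $a=b$, then
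$V=J_a\otimes\R^2$, and we use the two null lines in $\C^2$.

An operator on a single block which commutes with $A$ is a polynomial in $A$,
and so it is self-adjoint. A skew-adjoint operator commuting with $A$
therefore maps each block into the other. It is determined by its part
$J_a\to J_b$, which may be any operator commuting with $A$. Let $v',v''$ be
the last basis vectors of the two blocks. The Lie algebra of $Z$ thus has the
basis $A^i\theta_0$, $0\le i<b$, where $\theta_0v'=v''$ and
$\theta_0v''=\pm A^{a-b}v'$. It is Abelian, and $\theta_0$ raises weights by
$a-b$. All claims follow.
\end{proof}

\section{The model manifolds}\label{mm}

Let $m=n-2=\dim V$, let $A\ne0$ be traceless and self-adjoint, and let $f$ be
a nonconstant function on an open interval $I$. The associated \emph{model}
is $\hm=I\times\R\times V$, with the coordinates $(t,s,v)$ and the metric
\begin{equation}\label{met}
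\bigl(f(t)\langle v,v\rangle+\langle Av,v\rangle\bigr)\,dt^2+dt\,ds+\lr.
\end{equation}
The parallel line field of the Introduction is spanned by $\partial_s$. Let
$\E$ be the space of solutions $u:I\to V$ to $\ddot u=fu+Au$, with the
symplectic form
$\Omega(u,u')=\langle\dot u,u'\rangle-\langle u,\dot u'\rangle$.

The isometry group $G$ of $\hm$ is described in
\cite[Theorem~3.1]{dt-dil} and, for either rank, in
\cite[Section~3.2]{terek}. Each isometry transforms $t$ into $qt+p$, and
induces a linear isometry $C$ of $V$, with
\begin{equation}\label{qpc}
f(t)=q^2f(qt+p),\qquad CAC^{-1}=q^2A.
\end{equation}
For a quotient $\hm/\Gamma$, the group $K$ consists of the numbers $q$
arising from $\Gamma$.

\begin{remark}\label{halfl}
Suppose that some isometry has $|q|\ne1$. Then $A$ is nilpotent by
(\ref{qpc}). Squaring the isometry and shifting $t$, we get $0<q\ne1$ and
$p=0$. If $I$ contained $0$, the relation $f(t)=q^{2k}f(q^kt)$ for $k\in\Z$
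would give $f=0$. We may therefore assume that $I=(0,\infty)$. All isometries
then have $q>0$ and $p=0$.
\end{remark}

From now on $I=(0,\infty)$ and $A$ is nilpotent. The group $G$ consists of
all $(\sigma,z,u)$ with $z\in\R$, $u\in\E$, and $\sigma=(q,C)$ satisfying
(\ref{qpc}) for $p=0$. Such an element sends $(t,s,v)$ to
\begin{equation}\label{act}
\bigl(qt,\ s/q+z-\langle\dot u(qt),2Cv+u(qt)\rangle,\ Cv+u(qt)\bigr).
\end{equation}
With $(\sigma u)(t)=Cu(t/q)$, we have $\sigma^*\Omega=q^{-1}\Omega$ and
\begin{equation}\label{mlt}
(\sigma,z,u)(\sigma',z',u')
=(\sigma\sigma',\ z+z'/q+\Omega(\sigma u',u),\ u+\sigma u').
\end{equation}
The elements with trivial $\sigma$ form a Heisenberg group $H=\R\times\E$.
The last two components of (\ref{mlt}) define a faithful affine action of $G$
on $\R\times\E$, by means of which we treat $G$ as a group of matrices.

By Section~\ref{sn}, $G=R\ltimes L$, where $L=U\ltimes H$ is unipotent and
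$R$ consists of the elements $\sigma=(\sigma,0,0)$ having $C=\delta_qC_0$
with $C_0\in Z_0$. We write elements of the Lie algebra
$\fl=\fu\oplus\R\oplus\E$ of $L$ as $X=(P_X,z_X,u_X)$. Then
\begin{equation}\label{bra}
\begin{aligned}
{[X,Y]}&=\bigl([P_X,P_Y],\ 2\Omega(u_Y,u_X),\ P_Xu_Y-P_Yu_X\bigr),\\
(\Ad\sigma)X&=(CP_XC^{-1},\ z_X/q,\ \sigma u_X).
\end{aligned}
\end{equation}
The group $L$ preserves each \emph{level} $\{t\}\times\R\times V$, and
\begin{equation}\label{kil}
\text{the Killing field of $X$ has the value $(0,z_X,u_X(t))$ at $(t,0,0)$.}
\end{equation}

Given $\sigma=(q,C)\in R$, the operator $(Ty)(t)=y(t/q)$ acts on the plane
$\mathcal W$ of solutions to $\ddot y=fy$. It multiplies Wronskians by
$q^{-1}$, and so its eigenvalues $\mu^\pm$ satisfy $\mu^+\mu^-=q^{-1}$. For a
subspace $V'\subseteq V^{\C}$ invariant under $A$ and $C$, let $\E(V')$ be
the space of $V'$-valued solutions in $\E^{\C}$. We filter $V'$ by the
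subspaces $A^i(V')$. On the resulting successive quotients of $\E(V')$, the
operator $\sigma$ acts as $T\otimes C$. Hence
\begin{equation}\label{eig}
\text{the eigenvalues of $\sigma$ in $\E(V')$ are $\mu^\pm$ times those of
$C$ in $V'$.}
\end{equation}

\section{The universal covering}\label{uc}

\begin{theorem}\label{cover}
The universal covering $\tm$ of a compact dilational rank-one ECS manifold
$M=\tm/\Gamma$ with anisotropic $A$ is isometric to a model.
\end{theorem}

\begin{proof}
We use the following facts from \cite{dt-top} and \cite[Section~2]{dt-dil}.
The Olszak distribution of $\tm$ is spanned by the parallel gradient of a
surjective function $t:\tm\to I$. The Ricci tensor equals
$(2-n)f(t)\,dt\otimes dt$ for a nonconstant function $f$ on $I$. Deck
transformations satisfy (\ref{qpc}), with $V$ being the space of parallel
sections of $(\nabla t)^\perp/\R\nabla t$ and $A$ induced by $W$; see
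\cite[Section~5]{dt-met}. As in Remark~\ref{halfl}, we may take
$I=(0,\infty)$. Let $\hm$ be the model built from $f$ and $A$. By
\cite[Theorem~4.1]{dr09}, $\tm$ is locally isometric to $\hm$, by mappings
that preserve $t$.

Any germ of a $t$-preserving local isometry of $\hm$ is the germ of an
element of $Z\ltimes H$. In fact, its differential fixes $\partial_s$ and
induces on $V$ an element of $Z$. By (\ref{act}), $Z\ltimes H$ is transitive
on each level and realizes all such differentials. We thus obtain a locally
isometric, $t$-preserving developing map $D:\tm\to\hm$, unique up to
composition with $Z\ltimes H$. If $\gamma\in\Gamma$ has the data
$\sigma=(q,C)$, then $\sigma^{-1}D\gamma$ is another such map. So $D$ is
equivariant for a homomorphism $\Gamma\to G$. It remains to show that $D$ is
bijective.

Let $\pi_1,\dots,\pi_k$ be the following mappings on $\hm$: first $\log t$,
then the components $v^h\in V^h$ of $v$ in the order of increasing $h$, and
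finally $s$. Let $\mathcal F_i$ be the foliation by the common levels of
$\pi_1,\dots,\pi_i$, with $\mathcal F_0$ having a single leaf. These
foliations are $G$-invariant. Using (\ref{zzo}), we choose $Z_0$-invariant
Euclidean norms in the spaces $V^h$. By (\ref{act}), the expressions
\[
|d\log t|,\qquad t^{-h}|dv^h|,\qquad t\,|ds|
\]
define $G$-invariant norms in the bundles
$T\mathcal F_{i-1}/T\mathcal F_i$. The foliations and norms pull back to
$\tm$ and descend to $M$. We choose a Riemannian metric on $M$ inducing these
norms, and lift it to $\tm$.

Any leaf $S$ of $\mathcal F_{i-1}$ in $\tm$ is complete, and $\pi_i\circ D$
is a Riemannian submersion of $S$ into a Euclidean space. (If $i>1$, then $t$
is constant on $S$.) By \cite{hermann}, it is a surjective bundle projection.
As the base is contractible, the fibres are connected, and so they are leaves
of $\mathcal F_i$. Induction on $i$ now shows that all fibres of $D$ are
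nonempty and connected. Being discrete, they are single points.
\end{proof}

\section{The fundamental group}\label{fg}

\begin{theorem}\label{struc}
Let $\hm/\Gamma$ be a compact dilational quotient of a model, with $A$
anisotropic or split. Then $K$ is infinite cyclic. Up to conjugation, a
finite-index subgroup of $\Gamma$ is generated by
\begin{enumerate}
\item[(a)] a lattice $\Delta$ in a connected group $N\subseteq L$ which acts
simply transitively on every level, and
\item[(b)] an element $\gamma\in L\sigma$ normalizing $\Delta$, where
$\sigma=(q,\delta_qC_0)$ has $q>1$ and $C_0\in Z_0^\circ$, while
$\gamma_s=\sigma_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
The kernel $\Sigma$ of $\Gamma\to K$ is a discrete subgroup of $Z\ltimes H$,
and so it is virtually polycyclic by (\ref{zzo}) and (F1). As $K$ is finitely
generated, $\Gamma$ is virtually polycyclic too. Its Hirsch length is $n$,
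since $\hm$ is contractible. Passing to a finite-index subgroup, we assume
that $\Gamma$ has a Zariski-connected solvable closure, and that all its
elements have $C_0\in Z_0^\circ$. By the Lie--Kolchin theorem, the elements
of $[\Gamma,\Gamma]$ are unipotent. Their images in $R$ are then unipotent
by (F4), and hence trivial. Thus $\Gamma/\Delta$ is Abelian, for
$\Delta=\Gamma\cap L$. Let $N$ be the Zariski closure of $\Delta$, with the
Lie algebra $\fn$. By (F2),
\begin{equation}\label{hir}
\dim N+\rank(\Gamma/\Delta)=m+2.
\end{equation}
We claim that every $\gamma\in\Gamma$ with $q\ne1$ has the following
properties.
\begin{enumerate}
\item[(i)] $q^{-1}$ is an eigenvalue of $\Ad\gamma$ in $\fn$.
\item[(ii)] If $1$ is not an eigenvalue of $\Ad\gamma$ in $\fl$, then
$\dim N\ge m+1$.
\end{enumerate}
Let $\sigma$ be the image of $\gamma$ in $R$. By (F4), we may conjugate
$\Gamma$ by an element of $L$ so that $\gamma_s=\sigma_s$. Let $L_1$ be the
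centralizer of $\sigma_s$ in $L$, with the Lie algebra $\fl_1$. Any
$\gamma'\in\Gamma$ has $\gamma'\gamma\gamma'^{-1}\in N\gamma$. Hence, again by
(F4), $\nu^{-1}\gamma'$ commutes with $\sigma_s$ for some $\nu\in N$. The
image $\sigma'=(q',C')$ of $\gamma'$ in $R$ also commutes with $\sigma_s$, and
so $\gamma'\in NL_1\sigma'$. It follows that $\Gamma$ acts on
$S=(0,\infty)\times NL_1$ by
\[
\gamma'(t,\xi)=(q't,\,\gamma'\xi\sigma'^{-1}).
\]
The set $NL_1$ is a contractible manifold, being an orbit of the unipotent
group $N\times L_1$. The mapping $S\to\hm$ which sends $(t,\xi)$ to
$\xi(t,0,0)$ is equivariant, and hence surjective by Lemma~\ref{surje}. Fix
$t$. Sard's theorem provides $\xi\in L_1$ such that the Killing fields from
$\fn+\fl_1$ span the tangent space of the level at $\xi(t,0,0)$. This proves
(ii). By (\ref{kil}), the functional $X\mapsto z_X$ is nonzero on
$(\Ad\xi^{-1})\fn+\fl_1$. It is multiplied by $q^{-1}$ under $\Ad\sigma_s$,
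and so it vanishes on $\fl_1$. As $\xi$ commutes with $\sigma_s$, we get (i).

There are real constants $c_\pm$ such that $|\mu^\pm|=q^{c_\pm}$ for all
$q\in K$. This is clear if $K$ is cyclic. Otherwise $K$ is dense, $t^2f$ is
constant by (\ref{qpc}), and $\ddot y=fy$ is an Euler equation. By
(\ref{bra}), (\ref{eig}) and (F4), the eigenvalues of $\Ad\gamma$ in $\fl$
have the moduli
\begin{equation}\label{mod}
q^w\ \ (w\ge1),\qquad q^{-1},\qquad q^{h+c_\pm}\lambda,\qquad
q^{h+c_\pm}\lambda^{-1}.
\end{equation}
Here $h$ ranges over the weights, $\lambda$ is as in Lemma~\ref{centr}(a) if
$A$ is split, and $\lambda=1$ otherwise.

Suppose that the image of the homomorphism
$(\log q,\log\lambda):\Gamma\to\R^2$ spans $\R^2$. It then does not lie in a
finite union of lines, and so, for some $\gamma$, none of the numbers
(\ref{mod}) equals $1$. Also, $\rank(\Gamma/\Delta)\ge2$. Thus (ii)
contradicts (\ref{hir}). Consequently, $\lambda=q^\beta$ throughout $\Gamma$,
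with a constant $\beta$.

For $\gamma\in\Gamma$ with $1<q\le2$, the numbers (\ref{mod}) are now
uniformly bounded. The characteristic polynomials of these $\Ad\gamma$ in
$\fn$ have integer coefficients by (F2), and so there are finitely many of
them. By (i), $K\cap(1,2]$ is finite. Hence $K$ is infinite cyclic, and so
was the original $K$.

The group $\Sigma$ therefore acts on each level with a compact quotient. Its
eigenvalues in $\fn$ have modulus $1$, and so, by Kronecker's theorem, they
are roots of unity of bounded order. A finite-index subgroup $\Sigma'$ of
$\Sigma$ thus acts unipotently on $\fn$. Since
$[\Sigma',\Sigma']\subseteq N$, the group $\Sigma'$ is nilpotent. It acts
affinely on the levels, and (F3) gives $\Sigma'\subseteq L$. So $\Delta$ has
finite index in $\Sigma$, and $\dim N=m+1$. As $N/\Delta$ is compact, $N$
acts properly, and hence freely. Its orbits are open in the levels, which
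proves (a). For (b), take any $\gamma\in\Gamma$ with $q>1$ and use (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aniso}]
Combine Theorems~\ref{cover} and~\ref{struc}. The bundle projection is
induced by $\log t$, and its fibre is $\Delta\backslash N$.
\end{proof}

\section{Galois conjugation}\label{gc}

Throughout this section $\Delta,N,\gamma$ and $\sigma=(q,C)$ are as in
Theorem~\ref{struc}. The symbols $\fn,\fu,V,\E$ now stand for the
complexifications, and $P(\fn),u(\fn)$ for the projections of $\fn$ into
$\fu$ and $\E$. The subspace $\fn$ is invariant under $\Ad\sigma_s$. By
(\ref{kil}), for every $t$,
\begin{equation}\label{iso}
X\mapsto(z_X,u_X(t))\ \text{ is an isomorphism }\ \fn\to\C\oplus V.
\end{equation}
In particular, $\fn$ embeds $\sigma_s$-equivariantly in $\C\oplus\E$. Our
first lemma extends a determinant argument from \cite[Section~8]{dt-dil}.

\begin{lemma}\label{deter}
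Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $C_0$. The eigenvalues
of $\Ad\gamma$ in $\fn$ are $q^{-1}$ and $\lambda_jq^{k_j}\mu^\pm$,
$j=1,\dots,m$, with an integer $k_j$ and one sign for each $j$. After
switching $\mu^+$ and $\mu^-$ if necessary, $\mu^+$ is $q^c$ times a root of
unity, for a rational number $c>0$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_m$ of $V$, with $v_i$ of weight $h_i$ and
$C_0v_i=\lambda_iv_i$. By (\ref{eig}), $\E$ has a basis of eigenvectors
$u_i^\pm$ of $\sigma_s$, with the eigenvalues $\lambda_iq^{h_i}\mu^\pm$, such
that $u_i^\pm$ takes values in the span of those $v_j$ which have
$\lambda_j=\lambda_i$ and $h_j\ge h_i$. We add $(1,0)$ to obtain a basis of
$\C\oplus\E$, and apply the Cauchy--Binet formula to the composite
$\fn\to\C\oplus\E\to\C\oplus V$ in (\ref{iso}). It yields $m+1$ basis vectors
which are mapped onto a basis of $\C\oplus V$, and onto whose span $\fn$
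projects isomorphically. One of them is $(1,0)$. A nonzero term of the
determinant matches the others bijectively with $v_1,\dots,v_m$. This proves
the first claim, with $k_j\le h_j$.

Let $\mu^\pm$ appear $m_\pm$ times, with $m_+\ge m_-$. Since $\Ad\gamma$
preserves a lattice, its determinant in $\fn$ is $\pm1$. As $\det C_0=1$ and
$\mu^+\mu^-=q^{-1}$, we get
\[
(\mu^+)^{m_+-m_-}=\pm\,q^{1+m_--\sum k_j}.
\]
The last exponent is positive, because $\sum k_j\le\sum h_j=0$.
\end{proof}

We say that a complex number of modulus $q^j$ has the \emph{degree} $j$. If
$\mathcal X$ is a $\sigma_s$-invariant subspace of $\fl^{\C}$, or a
$C$-invariant subspace of $V$, then $\mathcal X_j$ denotes the sum of its
eigenspaces for the eigenvalues of degree $j$, and
$\ch\mathcal X=\sum_j(\dim\mathcal X_j)x^j$. For $\fu$ this agrees with the
earlier notation. In $V$, degrees equal weights unless $A$ is split. The Lie
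bracket adds degrees, $A$ raises them by $2$, and $\Omega$ pairs $\E_j$ with
$\E_{-1-j}$. By (\ref{eig}),
\begin{equation}\label{che}
\ch\E(V')=(x^c+x^{-c-1})\ch V'.
\end{equation}

Let $[\alpha]$ be the class of $\alpha\in\C\smallsetminus\{0\}$ in the
$\Q$-vector space $\C^*\otimes_{\Z}\Q$, written additively, and let $\Lambda$
be the span of the classes of the eigenvalues of $\Ad\gamma$ in $\fn$. Then
$[q]\in\Lambda$, and the degree is a linear function on $\Lambda$. The field
automorphisms of $\C$ permute these eigenvalues, preserving multiplicities.
They thus act on $\Lambda$ through a finite group $\mathcal G$. The
eigenvalues are algebraic units, with the norms $\pm1$. Hence
\begin{equation}\label{sum}
\text{every $\mathcal G$-orbit in $\Lambda$ has the sum $0$.}
\end{equation}
We call $\gamma$ \emph{reversible} if some element of $\mathcal G$ changes the
signs of all degrees.

\begin{lemma}\label{galoi}
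\begin{enumerate}
\item[(a)] If $\dim\Ker A\le2$, then $\gamma$ is reversible.
\item[(b)] If $A$ is anisotropic and $\gamma$ is not reversible, then the
$\mathcal G$-orbit of $[q]$ contains a vector $p\notin\Q[q]$ of degree $-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim\Lambda=1$, then $-\mathrm{Id}\in\mathcal G$ by (\ref{sum}). In (a),
the only other possibility left by Lemmas~\ref{centr} and~\ref{deter} is that
there are two blocks of the same size $a\ge2$, and $[q],[\lambda]$ form a
basis of $\Lambda$. The classes of the $2a+1$ eigenvalues then have the
$[\lambda]$-coordinates $\pm1$, except for the class $-[q]$, which appears
once. Thus $-\mathrm{Id}\notin\mathcal G$. By (\ref{sum}), the finite group
$\mathcal G\subseteq\mathrm{GL}(2,\Q)$ contains a nontrivial rotation, which
must therefore have order $3$. It divides the $2a+1$ classes into triples
with the sum $0$. Three numbers $\pm1$ cannot add up to $0$, and so each
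triple contains $-[q]$. This gives $2a+1=3$, a contradiction.

In (b), all degrees are rational. Complex conjugation acts on $\Lambda$ by
$\iota(y)=2(\deg y)[q]-y$. We choose a $\mathcal G$-invariant Euclidean inner
product in which $[q]$ is a unit vector. Orthogonality of $\iota$ gives
$\deg y=(y,[q])$. Any element of $\mathcal G$ sending $[q]$ to $-[q]$ would
thus change the signs of all degrees, and so the orbit of $[q]$ does not
contain $-[q]$. By (\ref{sum}), it contains a unit vector $p\ne\pm[q]$. The
conjugate $\iota'(y)=2(y,p)p-y$ of $\iota$ lies in $\mathcal G$. As
$\iota\iota'$ has finite order, the angle between $p$ and $[q]$ is a rational
multiple of $\pi$. Its cosine $\deg p$ is rational, and hence equals $0$ or
$\pm1/2$. If $\deg p=0$, then $\iota'[q]=-[q]$. If $\deg p=1/2$, then
$\iota\iota'[q]=-p$. Either case would put $-[q]$ in the orbit of $[q]$.
\end{proof}

Suppose that $\gamma$ is reversible. A field automorphism realizing this acts
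on $\fn$ through the rational form in (F2). We obtain a semilinear Lie-algebra
automorphism
\begin{equation}\label{tau}
\tau:\fn\to\fn\quad\text{with}\quad\tau(\fn_j)=\fn_{-j}\ \text{ for all }j.
\end{equation}
Let $\fa=\{X\in\fn:P_X=0\}$ and $\fb=\tau^{-1}(\fa)$. Both are graded ideals.
Let $y_j=\dim\fn_j$, and let $h\ge1$ be the highest degree in $V$.

\begin{lemma}\label{rever}
For reversible $\gamma$, the following statements hold.
\begin{enumerate}
\item[(i)] $y_j=y_{-j}$ and $y_1\ge1$, while $y_j=0$ if $|j|>h+c$.
\item[(ii)] $\fn_j\subseteq\fa$ if $j<1$, and $\fn_j\subseteq\fb$ if $j>-1$.
Also, $[\fb,\fb]$ is a central subspace of $\fn$, contained in $\fn_1$, of
dimension at most $1$.
\item[(iii)] For any eigenvector $e\in V_h$ of $C$, some $X\in\fn_{c-h}$ has
$\langle e,u_X\rangle\ne0$.
\item[(iv)] If $u(\fn)$ is not $\Omega$-isotropic, then $P_Yu_X\ne0$ for some
$j$, some $Y\in\fn_j$ and some $X\in\fn_{1-j}$.
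\item[(v)] If $u(\fn)$ is $\Omega$-isotropic, then $V_{h-1}\ne0$ and
\begin{equation}\label{chr}
(1+x^{-1})(\ch\fn-1)=\ch\E.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows from (\ref{tau}), Lemma~\ref{deter} and (\ref{che}).
All degrees in $\fu$ are at least $1$. By (\ref{bra}), $[\fa,\fa]$ lies in
the central line $\{0\}\oplus\C\oplus\{0\}$, which has the degree $-1$.
Applying $\tau^{-1}$, we get (ii).

In (iii), $Ae=0$, and $\E/\E(e^\perp)$ has the degrees $c-h$ and $-c-1-h$.
The image of $\fn$ in this quotient is nonzero by (\ref{iso}), and (i) rules
out the second degree.

In (iv), there are $X'\in\fn_{j-1}$ and $Y'\in\fn_{-j}$ with $j\ge1/2$ and
$\Omega(u_{X'},u_{Y'})\ne0$. Thus $X=\tau X'$ and $Y=\tau Y'$ have a nonzero
bracket of degree $1$. Since $X\in\fa$ by (ii), this bracket is
$[Y,X]=(0,0,P_Yu_X)$.

In (v), $\dim u(\fn)\le m$. By (\ref{iso}), $u(\fn)$ is Lagrangian and
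$\fn\cong\C\oplus u(\fn)$. So $\ch u(\fn)=\ch\fn-x^{-1}$. The space
$\E/u(\fn)$ is $\Omega$-dual to $u(\fn)$, and so, by (i), it has the
character $x^{-1}(\ch\fn-x)$. Adding the two characters gives (\ref{chr}).
For $j>0$, this formula reads $y_j+y_{j+1}=\dim\E_j$. We apply it to $j=h+c$
and $j=h+c-1$. By (\ref{che}),
\[
\dim V_h=y_{h+c}\le y_{h+c-1}+y_{h+c}=\dim V_{h-1}.\qedhere
\]
\end{proof}

\section{Two Jordan blocks}\label{tb}

\begin{theorem}\label{neces}
If $A$ occurs and $\dim\Ker A\le2$, then $A$ has two blocks, and their sizes
differ by one.
\end{theorem}

The proof occupies this section. As $A$ is anisotropic or split,
Section~\ref{gc} applies, and $\gamma$ is reversible by
Lemma~\ref{galoi}(a). For a single block, $\fu=0$ and $V_{h-1}=0$. This
contradicts Lemma~\ref{rever}(iv)--(v), and recovers (\ref{old}) for
quotients of models.

Suppose therefore that there are two blocks, of sizes $a\ge b$ with
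$a\ne b+1$. We use the notation of Lemma~\ref{centr} and write
$|\lambda|=q^\beta$. Then $\beta=0$ unless $A$ is split, and we may assume
that $\beta\ge0$. The vectors $e'$ and $e''$ have the degrees
\begin{equation}\label{hhp}
h'=a-1+\beta=h,\qquad h''=b-1-\beta,\qquad\text{with }\ h'+h''=m-2.
\end{equation}

\begin{lemma}\label{isotr}
The space $u(\fn)$ is $\Omega$-isotropic.
\end{lemma}

\begin{proof}
Assume the contrary. By Lemma~\ref{rever}(iv), the set
$S=\{j:P(\fn_j)\ne0\}$ is nonempty. Let $w=\min S$ and $\ell=(m-w)/2$. By
Lemma~\ref{centr}(b), $w\ge2$, and $S$ lies in the $\ell$-element set
$\{w,w+2,\dots,m-2\}$. We fix $Y\in\fn_w$ with $\theta=P_Y\ne0$, and consider
the graded space $\mathcal I=\theta\,u(\fn)$, for which
$\mathcal I_{w+j}=\theta\,u(\fn_j)$. We claim that
\begin{equation}\label{dim}
\dim\mathcal I_{w+j}\le1,\quad\text{and}\quad
\mathcal I_{w+j}=0\ \text{ unless }\ j\in S\cup(-S)\cup\{1-w\}.
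\end{equation}
Let $X\in\fn_j$. If $j>0$, then $[Y,X]=0$ by Lemma~\ref{rever}(ii). Thus
$\theta u_X=P_Xu_Y$, which gives the claim, as $\dim\fu_j\le1$. If $j\le0$,
then $\theta u_X=u_{[Y,X]}$, while $\fb_j$ has the codimension
$\dim P(\fn_{-j})\le1$ in $\fn_j$. For $j\ne1-w$ we have $[Y,\fb_j]=0$. For
$j=1-w$ we have $\fn_j=\fb_j$ and $\dim[Y,\fb_j]\le1$. This proves
(\ref{dim}). In particular,
\begin{equation}\label{evn}
\text{each degree in $\mathcal I$ other than $1$ is an even integer outside
$(0,2w)$.}
\end{equation}

By (\ref{iso}), evaluation at $t$ maps $\mathcal I$ onto
$\theta(V)=\Ker A^\ell$. So $2\ell\le2|S|+1$, and
\begin{equation}\label{ful}
S=\{w,w+2,\dots,m-2\}.
\end{equation}
Lemmas~\ref{rever}(iv) and~\ref{centr}(c) give $A^i\mathcal I_{1-2i}\ne0$ for
some $i\ge0$, and $i=0$ by (\ref{evn}). Hence $\mathcal I_1$ is spanned by
$\theta u_{X_1}\ne0$, for some $X_1\in\fn_{1-w}\subseteq\fa\cap\fb$.

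Next, let $\mathcal J=A^{\ell-1}\mathcal I=(e'\wedge e'')\,u(\fn)$. It is a
subspace of $\E(\Ker A)$, and the degrees in the latter space are
\[
d_1=h'+c>1,\qquad d_2=h''+c,\qquad d_3=h'-c-1,\qquad d_4=h''-c-1.
\]
Evaluation maps $\mathcal J$ onto the plane $\Ker A$, while
$\dim\mathcal J_j\le1$ for all $j$. The degree $d_4$ cannot appear in
$\mathcal J$, as it would come from $\fn_{-h'-c-1}=0$. By
Lemma~\ref{rever}(iii), there is $X\in\fn_{c-h'}$ with
$\langle e',u_X\rangle\ne0$, and so $(e'\wedge e'')u_X\ne0$. Thus,
\begin{equation}\label{two}
\text{$\mathcal J$ has at least two degrees, all among $d_1,d_2,d_3$, and
$d_2$ is one of them.}
\end{equation}

\emph{Case 1: $\ell\ge2$.} By (\ref{ful}), some $Y'\in\fn_{w+2}$ has
$P_{Y'}=A\theta$. The bracket $[Y',X_1]\in[\fb,\fb]$ has the degree $3$, and
so it vanishes. Hence $A\mathcal I_1=0$. This has two consequences. All
degrees in $\mathcal J$, including $d_2$, are even, and $1$ is among
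$d_1,\dots,d_4$. Since $\fn_{m-2}\ne0$, we have $h'+h''\le h'+c$, so that
$d_4<0$. Therefore $d_3=1$, and $X\in\fn_{-2}$.

The degree $w-2=d_2-2(\ell-1)$ of $\theta u_X\ne0$ is even, and (\ref{evn})
gives $w=2$. Now $[Y,[Y,X]]\in[\fb,\fb]$ has the degree $2$, and so it
vanishes. Thus $\theta^2u_X=0$, that is, $A^2u_X=0$. However,
$m=2\ell+2\ge6$, so that $a\ge3$ and $e'\in A^2(V)$. This contradicts
$\langle e',u_X\rangle\ne0$.

\emph{Case 2: $\ell=1$ and $w=2$.} Here $m=4$. The space $\fn_{-1}$ contains
the noncentral element $X_1$ and the nonzero central element $\tau[Y,X_1]$.
So $y_{\pm1}\ge2$ and $y_{\pm2}\ge1$, which is impossible as $\dim\fn=5$.

\emph{Case 3: $\ell=1$ and $w\ge3$.} Here $\mathcal J=\mathcal I$. Its
degrees lie in $\{0,1,2w\}$ and include $1$. Also, $d_2+d_3=w-1$. By
(\ref{two}), $d_2=1$ or $d_3=1$. In the latter case
$d_2=w-2\in\{0,1,2w\}$, which again forces $d_2=1$. So $d_2=1$, and
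$d_3=w-2$ is neither $0$ nor $2w$. Hence (\ref{two}) gives $d_1=2w$.

Solving these equations with $h'+h''=w$, we get $c=(w+1)/2$ and
$h''=(1-w)/2<0$. Thus $A$ is split, and $w=2a-2$ is even. By (\ref{che}), all
degrees in $\E(V'')$ are odd, and the lowest degree in $\E(V')$ is
$d_3-2(a-1)=-2$. So $\fn_{-w}=0$, although $\fn_w\ne0$. This contradicts
Lemma~\ref{rever}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neces}]
By Lemmas~\ref{isotr} and~\ref{rever}(v), $h'-1$ is a degree in $V$. The
degrees in $V$ have the form $h'-2i$ or $h''-2i$, with integers $i\ge0$. Hence
$h''=h'-1$. As $a\ne b+1$, (\ref{hhp}) shows that $A$ is split and
$\beta=1/2$. Then $\ch V''=x^{-1}\ch V'$, and (\ref{chr}) becomes
\[
\ch\fn=1+\ch\E(V')=1+(x^{c+1/2}+x^{-c-1/2})\,\chi_a.
\]
Since $y_1\ge1$, the number $c+1/2$ is an integer of the same parity as $a$.
All degrees in $\E(V')$ are therefore odd, and all degrees in $\E(V'')$ are
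even. The sum of the spaces $\fn_j$ with odd $j$ has codimension one in
$\fn$, and (\ref{iso}) sends it into $\C\oplus V'$. This gives
$a=\dim V''\le1$, although $A\ne0$.
\end{proof}

\section{Compact quotients}\label{cq}

In this section all spaces are real again. Let $V$ be a graded
pseudo-Euclidean space, and let $A\ne0$ be a self-adjoint operator which
raises weights by $2$. The grading need not be the one given by the Jordan
blocks of $A$. For a graded subspace $Q$ we set
$\ch Q=\sum_h(\dim Q^h)x^h$.

\begin{theorem}\label{const}
Suppose that a rational number $c>0$ and a graded subspace $Q\subseteq V$
satisfy the following conditions.
\begin{enumerate}
\item[(i)] If $c+1/2$ is an integer, then $A^{c+1/2}=0$.
\item[(ii)] $\Psi=x^{-1}+x^c\ch Q^\perp+x^{-c-1}\ch Q$ is invariant under
$x\mapsto x^{-1}$.
\item[(iii)] Either $Q$ is nondegenerate, or $c=1$ and $Q=\R g\oplus Q'$,
where $g$ is the last basis vector of a block $J\subseteq V$ for $A$ and the
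given grading, and $Q'\subseteq J^\perp$ is graded and nondegenerate.
\end{enumerate}
Then $A$ occurs. The quotients may be chosen to be torus bundles over the
circle, either locally homogeneous or not.
\end{theorem}

\begin{proof}
Let $q=\omega^k$, where $\omega=(3+\sqrt5)/2$ and $k\ge1$ is a common
denominator of the exponents in $\Psi$. We choose a smooth function $\phi$ on
$(0,\infty)$ with $\phi(qt)=\phi(t)$, which is $C^2$-close to $1$ on $[1,q]$,
and set
\[
y_0^+=t^{-c}\phi,\qquad f=\ddot y_0^+/y_0^+.
\]
Then $f(t)=q^2f(qt)$ and $f\ne0$. We thus obtain a model having the isometry
$\sigma=(q,\delta_q)$. The eigenvalues of $T$ in $\mathcal W$ are
$\mu^+=q^c$, with the eigenfunction $y_0^+$, and $\mu^-=q^{-c-1}$, with an
eigenfunction $y_0^-$ which we normalize by $y_0^-(1)=1$.

For each $i\ge1$ with $A^i\ne0$ there are unique functions $y_i^\pm$ such that
\[
\ddot y_i^\pm=fy_i^\pm+y_{i-1}^\pm,\qquad Ty_i^\pm=q^{-2i}\mu^\pm y_i^\pm.
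\]
In fact, $T-q^{-2i}\mu^\pm$ sends every solution of the first equation into
$\mathcal W$, and it is invertible in $\mathcal W$ due to (i). Let
$F^\pm=\sum_iy_i^\pm A^i$. Then $\E=F^+V\oplus F^-V$, and
\begin{equation}\label{sfv}
\sigma(F^\pm v)=\mu^\pm q^hF^\pm v\quad\text{for }v\in V^h.
\end{equation}
The operators $F^\pm,\dot F^\pm$ are self-adjoint and commute, so that both
spaces $F^\pm V$ are isotropic. The Wronskian $\dot F^+F^--F^+\dot F^-$ is a
polynomial in $A$ which does not depend on $t$. Its $i$th coefficient is
multiplied by $q^{-2i}$ under $T$, and so it vanishes for $i\ge1$. Thus
$\Omega(F^+v,F^-v')$ is a fixed multiple of $\langle v,v'\rangle$.
Consequently,
\[
\mathcal L=F^+Q^\perp\oplus F^-Q
\]
is a $\sigma$-invariant Lagrangian subspace of $\E$. We claim that
\begin{equation}\label{evl}
\mathcal L\ni u\mapsto u(t)\in V\ \text{ is an isomorphism for every }t>0.
\end{equation}
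By $\sigma$-invariance, it suffices to consider $t\in[1,q]$. By continuity,
it then suffices to consider $\phi=1$. In this case
$y_i^+=k_i^+t^{2i-c}$ and $y_i^-=k_i^-t^{2i+c+1}$, where
\[
k_0^\pm=1,\qquad 2i\,\bigl(2i\mp(2c+1)\bigr)\,k_i^\pm=k_{i-1}^\pm.
\]
Hence $B=(F^+)^{-1}F^-$ has the form $t^{2c+1}\sum_ip_it^{2i}A^i$, with
$p_0=1$. Condition (\ref{evl}) states that $Bv\notin Q^\perp$ for every
nonzero $v\in Q$, that is, that $\langle B\,\cdot\,,\cdot\,\rangle$ is
nondegenerate on $Q$.

This form is nondegenerate on every nondegenerate graded subspace, since $B$
is a nonzero scalar plus an operator which raises weights. That settles the
first case of (iii). In the second, $c=1$, so that $k_i^+<0<k_i^-$ for all
$i\ge1$. All $p_i$ are therefore positive. If $J$ has the size $h+1$, then
\[
\langle Bg,g\rangle=p_h\,t^{2h+3}\langle A^hg,g\rangle\ne0,
\]
while $Bg\in J$ is orthogonal to $Q'$. This proves (\ref{evl}).

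The vector group $\R\times\mathcal L\subseteq H$ now acts simply transitively
on each level. By (\ref{sfv}), conjugation by $\sigma$ is diagonalizable in
it, with the eigenvalues $q^j$, where $j$ runs through the exponents in
$\Psi$. By (ii), it is a direct sum of an identity operator and of operators
$\mathrm{diag}(q^j,q^{-j})$. The latter have integer traces, and so they are
conjugate to elements of $\mathrm{SL}(2,\Z)$. Thus $\sigma$ normalizes a
lattice $\Delta\subseteq\R\times\mathcal L$. The group generated by $\Delta$
and $\sigma$ acts freely and properly discontinuously on $\hm$. The quotient
is a torus bundle over $(0,\infty)/q^{\Z}$, with $K=q^{\Z}$.

If $\phi=1$, then $f=c(c+1)/t^2$ and $G$ is transitive. Conversely, local
homogeneity makes $|f|^{-1/2}$ an affine function of $t$
\cite[Appendix~B]{dt-hom}. Then $t^2f$ is constant, the eigenfunction $y_0^+$
is a multiple of a power of $t$, and $\phi$ is constant.
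\end{proof}

\begin{remark}\label{stabl}
Every nilpotent self-adjoint $A\ne0$ occurs after its kernel is enlarged.
Namely, we grade $V$ as in Section~\ref{sn}, and extend $A$ by zero to the
graded space $V\oplus(V\otimes J_2)\oplus J_1$. Theorem~\ref{const} applies
to $c=1$ and $Q=V$, since then $\Psi=\chi_2+\chi_3\ch V$.
\end{remark}

\section{Proofs of Theorems~\ref{range} and~\ref{twobl}}\label{pt}

The necessity claims in both theorems follow from Theorem~\ref{neces}. In
fact, $\rank A=m-\dim\Ker A$, and two blocks of consecutive sizes make
$m=n-2$ odd.

For existence we use Theorem~\ref{const}, along with the following
observation. Let the nonzero weight spaces of a graded pseudo-Euclidean space
be lines, and let there be $p$ values of $h$ for which both $h$ and $h+2$ are
weights. An operator raising weights by $2$ then has $p$ components
$V^h\to V^{h+2}$. Self-adjointness determines the component at $-h-2$ by that
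at $h$, and imposes no condition at $h=-1$. Hence
\begin{equation}\label{rks}
\begin{array}{l}
\text{such self-adjoint operators realize all even ranks up to $p$,}\\
\text{and all ranks up to $p$ if $\pm1$ are weights.}
\end{array}
\end{equation}
Below, direct sums are orthogonal, and $A$ preserves the summands. The symbol
$J_a$ refers only to the graded pseudo-Euclidean space, of either sign,
unless $A$ is specified on it.

\smallskip
\emph{Case 1: $m=2a+1$ and $1\le r\le m-2$.} Let $V=J_{a+1}\oplus J_a$, with
$Q=J_a$ and $c=a+1$. Then
\[
\Psi=x^{-1}+x^{a+1}\chi_{a+1}+x^{-a-2}\chi_a=\chi_{2a+2}.
\]
(For even $a$ this spectrum appears in \cite{dt-hom}, with $\rank A=1$.) By
(\ref{rks}), all ranks up to $2a-1=m-2$ are available. Taking both summands
to be blocks, with arbitrary signs, we complete the proof of
Theorem~\ref{twobl}.

\smallskip
\emph{Case 2: $m=2j$, and $r$ is even, with $2\le r\le m-4$.} Let $c=j/2$ and
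$V=Q^\perp\oplus Q$. Here $Q^\perp$ has the weights $-c,1-c,\dots,c$, and $Q$
has the weights $1-c,2-c,\dots,c-1$, each with multiplicity one. Then
$\Psi=\sum_{|i|\le j}x^i$. Two weights differ by at most $2c$, which gives
condition (i). The two summands have $p=j-1$ and $p=j-3$. For odd $j$ both
numbers are even, and for even $j$ both summands have the weights $\pm1$. So
(\ref{rks}) provides all even ranks up to $m-4$.

\smallskip
\emph{Case 3: $m=2j+2$ with $j\ge3$, and $r=1$.} Let $c=1/j$ and
$V=Q^\perp\oplus Q$. Here $Q=J_1$, and $Q^\perp$ has the weights $i/j$ for
all integers $i$ with $|i|\le j$, each with multiplicity one. Then
$\Psi=\sum_{|i|\le j+1}x^{i/j}$, and $c+1/2$ is not an integer. By
(\ref{rks}), we may choose $A$ of rank one.

\smallskip
\emph{Case 4: $m$ is even, $r$ is odd, $r\le m-3$, and either $r\ge3$ or
$m\le6$.} Let $h$ be the least integer with $h\ge(r-1)/2$ which is congruent
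to $(m-4)/2$ modulo $3$. Then $m=2h+4+3k$ for an integer $k\ge0$. Also,
$h\le r\le2h+1$. Indeed, $h\le(r+3)/2$, and $h\le1$ if $m\le6$. Let $c=1$ and
\[
V=J_{h+1}\oplus J_{h+2}\oplus J_1\oplus(J_2\oplus J_1)^{\oplus k}.
\]
We make $J=J_{h+1}$ a block for $A$, let $A$ have the rank $r-h$ on
$J_{h+2}$, and set $A=0$ on the other summands. This is possible by
(\ref{rks}): if $h$ is odd, $r-h$ is even, and if $h$ is even, $\pm1$ are
weights of $J_{h+2}$. So $\rank A=r$. Let $Q=\R g\oplus Q'$ as in (iii),
where $Q'$ is the sum of the last $k$ copies of $J_1$. Then
\begin{align*}
\Psi&=x^{-1}+x\,(\chi_{h+1}-x^h+\chi_{h+2}+1+k\chi_2)+x^{-2}(x^{-h}+k)\\
&=\chi_2+\chi_h+\chi_{h+3}+k\chi_3.
\end{align*}

The four cases cover all pairs in (\ref{new}), and Theorem~\ref{range}
follows.

\begin{proof}[Proof of Corollary~\ref{nomod}]
If $\dim\Ker A\ge3$, then $r\le n-5$. Otherwise $A$, not being split, is
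anisotropic, and Theorems~\ref{cover} and~\ref{neces} apply.
\end{proof}

\section{Proof of Theorem~\ref{index}}\label{it}

We first prove an obstruction which allows any number of blocks.

\begin{theorem}\label{hooks}
Let $A$ have one block of size $a\ge2$ and $k\ge0$ blocks of size one, the
latter all of the same sign. Then $A$ occurs if and only if $a=2$ and
$k\in\{1,2\}$.
\end{theorem}

\begin{proof}
For $a=2$, the values $k=1$ and $k=2$ are realized in Section~\ref{pt}, by
Case 1 with $m=3$ and Case 4 with $m=4$.

Conversely, let $A$ occur. Then $k\ge1$ by Theorem~\ref{neces}. As $A$ is
anisotropic, Section~\ref{gc} applies. We write $V=J_a\oplus V^*$, and let
$e$ be the first basis vector of $J_a$. Then $h=a-1$. As in the proof of
Lemma~\ref{centr}, $\fu=\fu_{a-1}=\{e\wedge v:v\in V^*\}$.

Suppose that $\gamma$ is not reversible, and choose $p$ as in
Lemma~\ref{galoi}(b). An eigenvalue in $\fn$ whose class lies outside $\Q[q]$
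comes from $\E(V^*)$. It thus has the degree $c$ or $-c-1$. Applied to the
class $-p$, this gives $c=1/2$. By (\ref{iso}), $\fn$ has a nonzero image in
$\E/\E(e^\perp)$. So some eigenvalue in $\fn$ has the class $j[q]$, with
$j=3/2-a$ or $j=-1/2-a$. The conjugate class $jp$ has the positive degree
$-j/2$, which must equal $1/2$. As $j$ is not an integer, this is impossible.
Hence $\gamma$ is reversible.

We fix $X\in\fn_{c+1-a}$ with $\langle e,u_X\rangle\ne0$, using
Lemma~\ref{rever}(iii). Suppose that $P(\fn)\ne0$. Then some
$Y\in\fn_{a-1}$ has $P_Y=e\wedge v$ with a real vector $v\ne0$. Since the real
space $V^*$ is definite,
\[
P_Y^2\,u_X=-\langle v,v\rangle\langle e,u_X\rangle\,e\ne0.
\]
On the other hand, $[Y,[Y,X]]\in[\fb,\fb]$ has the degree $c+a-1>1$, and so
it vanishes. Therefore $X\notin\fa$, which forces $c+1-a=a-1$. Every degree
in $\E$ is then at least $a-1$ or at most $-a$. As $y_1\ge1$, we get $a=2$
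and $c=2$.

If $P(\fn)=0$, then Lemma~\ref{rever}(iv)--(v) gives (\ref{chr}) and
$V_{a-2}\ne0$, so that again $a=2$. In either case
\[
\ch\E=(x^c+x^{-c-1})(x+k+x^{-1}),
\]
and $y_1\ge1$ implies that $c\in\{1,2\}$.

Let $c=1$. Then $P(\fn)=0$, and (\ref{chr}) yields $y_2=1$, $y_1=k-1$ and
$y_0=3-k$. As $y_1\ge1$ and $0\ne X\in\fn_0$, we get $k=2$.

Let $c=2$. We compare $\ch\fn$ with $x^{-1}+\ch\E$ and use the symmetry
$y_j=y_{-j}$. This gives $y_1=1$, and $y_j=0$ unless $|j|\in\{1,2,3\}$. Also,
$\E_3\oplus\E_{-2}=\E(\C e)$, so that (\ref{iso}) maps
$\fn_3\oplus\fn_{-2}$ into a line. Hence $k+3=\dim\fn\le4$, and $k=1$.
\end{proof}

To prove Theorem~\ref{index}, consider a compact dilational manifold of index
two which is a rank-one ECS manifold or a quotient of a model. Then $V$ has
index one. A block of size $a$ contributes at least $\lfloor a/2\rfloor$ to
both the positive and the negative index of $V$. So $A$ has exactly one block
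of size $a\ge2$, and the orthogonal complement of this block is definite. In
particular, $A$ is anisotropic. By Theorem~\ref{cover}, the manifold is a
quotient of a model in either case. Theorem~\ref{hooks} now gives
$\rank A=1$ and $n\in\{5,6\}$, so that the manifold has rank two. The same
theorem provides examples of index two in both dimensions.

\end{document}
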